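\documentclass[12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\de}{\mbox{\ :=\ }}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\qed}{\hfill\mbox{\bf QED}\bigskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Testing Borel fields for algebraically closed extensions via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There is a Borel field that has no Borel algebraically closed extension (Theorem 4). This answers a question of Montalb\'an and Nies. Such fields exist in every characteristic, and they can be isomorphic to rational function fields. In Example 2, we give isomorphic Borel fields that differ by a root of unity in one defining relation. One of them has a Borel embedding into an algebraically closed Polish field. The others have no algebraically closed extension with a Borel presentation, even when equality may be represented by an analytic equivalence relation. The proof is based on a complete test for a class of Borel fields (Theorem 2).
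\end{abstract}

\section{Introduction}

{\bf Algebraic closure of Borel fields.} A \emph{Borel field} is a field whose universe is a standard Borel space and whose addition and multiplication are Borel functions. A \emph{Borel extension} of a Borel field $F$ is a Borel field $K$ together with a Borel embedding of $F$ into $K$. Montalb\'an and Nies \cite[Question 2.8]{MN} asked whether every Borel field has a Borel algebraically closed extension. The question was posed again, with the definitions just given, by Jialiang He in a problem list of August 2026 \cite[Section 5]{Open}.

Theorem \ref{main-thm} below gives a negative answer. The failure is strong in three respects. First, the counterexample is algebraically very simple: in characteristic $0$ it is isomorphic to the field of rational functions over $\Q$ in continuum many variables. Second, in this field already the square roots cannot all be adjoined. Third, it does not help to let the extension be a quotient of a Borel set by a Borel equivalence relation, or even a quotient of an analytic set by an analytic one. Thus the answer does not depend on which of the usual notions of Borel presentation is chosen.
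\bigskip

{\bf Effective algebra.} Rabin \cite{Rabin} proved that every computable field has a computable algebraic closure. The question above asks for the Borel analogue of this theorem. Rabin's construction can treat the polynomials one after the other, and nothing of this kind is available in the Borel setting. Without the axiom of choice, algebraic closures need not exist, as L\"auchli \cite{Lau} showed with a permutation model. This does not decide the Borel question. The universe of a Borel field has a Borel linear order, so there is no difficulty in selecting one element from each of many finite sets. The difficulty is to make the selections fit together.

The closest earlier result we know of is that of Hjorth and Nies \cite{HN}, who found a complete consistent Borel theory with no Borel model. So the usual compactness proof for the existence of algebraically closed extensions cannot be carried over by a general principle. Their theorem leaves open what happens for the diagram of a field together with the axioms of algebraically closed fields. We know of no earlier solution for this case.
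\bigskip

{\bf On the method.} The plan of the proof has a loose parallel in the work of Andr\'eka, Madar\'asz, N\'emeti and Sz\'ekely \cite{AMNS} on definitional equivalence. In \cite[Example 2]{AMNS}, theories are given that differ only on the standard parts of their models. Every finite pattern occurs in these models, and as a result the difference cannot be seen from isomorphisms and automorphism groups. To prove that two of the theories are inequivalent nevertheless, the authors interchange generic parts of an ultrapower. This shows that any definable correspondence must behave in a prescribed way locally, and then a count on a finite interval gives a contradiction \cite[Theorem 3]{AMNS}. No theorem of \cite{AMNS} is applied here, but our proof has three analogous steps. We hide a difference so that isomorphisms do not see it, we interchange generic points to get local control over a definable choice, and we count on a finite grid. Generic points in the sense of Baire category take the place of the nonstandard elements of an ultrapower.

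Several ingredients are borrowed from elsewhere. Step 1 in the proof of Theorem \ref{char-thm} is a standard kind of argument for straightening measurable cocycles; for related uses of Baire category see Kanovei and Reeken \cite{KR}. Step 2 is the argument of Pettis \cite{Pettis}. The use of groups of measurable functions, which are generated by arbitrarily small subgroups, goes back to Hartman and Mycielski \cite{HM}. The count by rows and columns is familiar from the Mermin--Peres square \cite{Mermin}.

Section 2 contains two examples. Example 1 is a finite warm-up, and Example 2 gives the fields we need. We show there that these fields cannot be told apart algebraically. Section 3 contains the test (Theorem \ref{test-thm}) and its application to Example 2. A routine lemma on Borel presentations is proved in the Appendix. For descriptive set theory we refer to Kechris \cite{Kechris}.

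\section{Testing with isomorphisms}

We begin with a field in which square roots cannot be chosen coherently, though no particular relation is responsible for this.
\bigskip

\noindent{\bf Example 1.}(a sign that can be moved but not removed) Let $s_{ij}$, for $1\le i,j\le n$, be indeterminates over $\Q$, and think of them as the cells of a grid. Let $y_{ij}\de s_{ij}^2$. Let $u_i$ be the product of the $s_{ij}$ in row $i$. Let $w_j$ be the product of the $s_{ij}$ in column $j$, except that $w_1$ is the negative of this product. In the field generated by the $y_{ij}$, $u_i$ and $w_j$ we have
\[ u_i^2=\prod_j y_{ij},\qquad w_j^2=\prod_i y_{ij},\qquad \prod_i u_i=-\prod_j w_j .\]
Choose a square root of each $y_{ij}$ in some extension. Call row $i$ correct if the product of the roots chosen in it is $u_i$, and define correct columns likewise. The last equation shows that the rows and columns cannot all be correct. Changing the root in one cell changes the status of exactly one row and one column. Therefore, any given row or column can be made the only incorrect one. $\Box$
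\bigskip

We are going to put grids of all sizes into one field. A Borel choice of roots will turn out to be correct, after an adjustment, on all rows and columns that are thin enough. First we set up the class of fields in which this will be done.

From now on, $\ell$ is a prime and $k$ is a countable field in which the group $\mu$ of $\ell$th roots of unity has $\ell$ elements. For instance, we can take $\ell=2$ with $k=\Q$ or with $k=\F_p$ for odd $p$, and we can take $\ell=3$ with $k=\F_4$.

Let $X$ be an uncountable standard Borel space, and let $\Lambda$ be the free abelian group with basis $\{[x] : x\in X\}$. We fix a Borel linear order on $X$ and code the elements of $\Lambda$ by finite increasing lists with nonzero integer coefficients. This makes $\Lambda$ a standard Borel group. Take an indeterminate $v_x$ for each $x\in X$, and let $v^\lambda$ be the Laurent monomial with exponent $\lambda\in\Lambda$. For a subgroup $B$ of $\Lambda$, the ring and the field generated over $k$ by $\{v^\lambda : \lambda\in B\}$ are denoted by $k[B]$ and $k(B)$.

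By a \emph{cover} of $\Lambda$ we mean a standard Borel abelian group $A$ with an element $z$ of order $\ell$ and with Borel homomorphisms $\pi:A\to\Lambda$ and $t:\Lambda\to A$ such that
\[ \ker\pi=\langle z\rangle,\qquad \pi(t(\lambda))=\ell\lambda,\qquad t(\pi(a))=\ell a\]
for all $\lambda\in\Lambda$ and $a\in A$. We write $B\de\pi(A)$, so $\ell\Lambda\subseteq B\subseteq\Lambda$.

For $\xi\in\mu$, let $R_\xi$ be the commutative $k$-algebra with generators $m_a$, for $a\in A$, and relations
\[ m_0=1,\qquad m_am_{a'}=m_{a+a'},\qquad m_z=\xi .\]
The group algebra of $A$ is a free module over that of $\langle z\rangle$. Hence the $m_a$ form a basis of $R_\xi$ over $k$ when $a$ runs through a set of representatives for the cosets of $\langle z\rangle$. A \emph{character} is a homomorphism $\gamma:A\to\mu$, and its \emph{value} is $\gamma(z)$.

\begin{thm}\label{iso-thm} Let $A$ be a cover and let $\xi\in\mu$.
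\begin{description}
\item{(i)} There is a character of value $\xi$ that is trivial on $t(\Lambda)$.
\item{(ii)} If $\gamma$ is any character of value $\xi$, then $m_a\mapsto\gamma(a)v^{\pi(a)}$ defines an isomorphism of $R_\xi$ onto $k[B]$. In particular, $R_\xi$ has a field of fractions, which we denote by $F_\xi$.
\item{(iii)} $F_\xi$ is a purely transcendental extension of $k$ of degree $2^{\aleph_0}$. There is an isomorphism from $F_\xi$ to $F_1$ over $k$ that takes $m_{t(\lambda)}$ to $m_{t(\lambda)}$ for all $\lambda\in\Lambda$.
\end{description}
\end{thm}

\noindent{\bf Proof.} We have $\ell A\subseteq t(\Lambda)$, so $A/t(\Lambda)$ is a vector space over $\F_\ell$. If $z=t(\lambda)$, then $\ell\lambda=\pi(z)=0$, so $\lambda=0$ and $z=0$. Thus the image of $z$ in this vector space is nonzero, and some homomorphism into $\mu$ takes it to $\xi$. This proves (i).

The assignment in (ii) respects the defining relations. It takes a basis of $R_\xi$ to a family that contains exactly one nonzero multiple of $v^\lambda$ for each $\lambda\in B$. So it is an isomorphism.

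The group $B$ is free abelian, being a subgroup of $\Lambda$, and its rank is $2^{\aleph_0}$ by $\ell\Lambda\subseteq B$. The monomials belonging to a basis of $B$ are algebraically independent and generate $k(B)$. Finally, apply (ii) to $F_\xi$ with the character from (i), and to $F_1$ with the trivial character. Composing the first isomorphism with the inverse of the second, we get the isomorphism required in (iii).
\qed

A \emph{formal sum} is a finite list of pairs $(c,a)\in k\times A$; it stands for the sum of the corresponding elements $c\,m_a$ of $R_\xi$. A \emph{formal fraction} is a pair of formal sums, the second of which stands for a nonzero element. Let $\Phi$ be the set of formal fractions, and let $\val:\Phi\to F_\xi$ be the evaluation map.

\begin{lem}\label{borel-lem} $\Phi$ is a standard Borel space. There are a Borel set $D\subseteq\Phi$, on which $\val$ is a bijection onto $F_\xi$, and a Borel map $\rho:\Phi\to D$ with $\val\circ\rho=\val$.
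\end{lem}

The proof is given in the Appendix. We identify $F_\xi$ with $D$. Sums and products in $D$ are obtained by applying $\rho$ to the formal sums and products of fractions. Hence $F_\xi$ is a Borel field, and $a\mapsto m_a$ is a Borel map from $A$ to $F_\xi$.
\bigskip

\noindent{\bf Example 2.}(all grids in one field) Let $I=[0,1]$. Let $E$ be the group of Lebesgue measurable functions from $I\times I$ to $\Z/\ell\Z$, where functions that agree almost everywhere are identified. Let $\|g\|$ be the measure of the set on which $g$ is nonzero. With the translation invariant metric $\|g-g'\|$, the group $E$ is Polish. Let $E_1$ consist of the functions that depend only on the first coordinate, and $E_2$ of those that depend only on the second. These are closed subgroups. By Fubini's theorem, $E_1\cap E_2$ is the group of order $\ell$ generated by the constant function $\one$.

We take $X\de E$. Let $\Sigma:\Lambda\to E$ be the homomorphism with $\Sigma[g]=g$; it is Borel. Define
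\[ A\de\{(\lambda,f_1,f_2)\in\Lambda\times E_1\times E_2 : \Sigma\lambda=f_1+f_2\},\]
\[ \pi(\lambda,f_1,f_2)\de\lambda,\qquad t(\lambda)\de(\ell\lambda,0,0),\qquad z\de(0,\one,-\one).\]
Then $A$ is a Borel subgroup of $\Lambda\times E_1\times E_2$. The conditions on $\pi\circ t$ and $t\circ\pi$ hold because $E$ has exponent $\ell$. The kernel of $\pi$ consists of the triples $(0,f,-f)$ with $f\in E_1\cap E_2$, so it is $\langle z\rangle$. Thus $A$ is a cover, and we have a Borel field $F_\xi$ for each $\xi\in\mu$.

We will work with the following elements of $A$, where $x,y\in E$, $f\in E_1$ and $f'\in E_2$:
\[ \partial(x,y)\de([x]+[y]-[x+y],0,0),\]
\[ u_1(f)\de([f],f,0),\qquad u_2(f')\de([f'],0,f').\]
For all $x,h,y\in E$, for $r=1,2$ and for all $f,h'\in E_r$, direct computation gives
\begin{gather}
\partial(x,h)+\partial(x+h,y)=\partial(h,y)+\partial(x,h+y),\label{cocycle}\\
u_r(f)+u_r(h')-u_r(f+h')=\partial(f,h').\label{side}
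\end{gather}

For $f\in E_r$, the element $m_{u_r(f)}$ is a distinguished $\ell$th root of $m_{t[f]}$. These roots correspond to the $u_i$ and $w_j$ of Example 1. The function $\one$ belongs to both $E_1$ and $E_2$, so it gets two distinguished roots. Since $u_1(\one)-u_2(\one)=z$, their quotient is $\xi$. This is the only place where the definitions of the fields $F_\xi$ differ. $\Box$
\bigskip

By Theorem \ref{iso-thm}, the fields of Example 2 are isomorphic to each other. So no test that uses only their algebraic structure, such as their automorphism groups or ultrapowers, can separate them.

\section{Testing with characters and generic points}

The characters in Theorem \ref{iso-thm}(i) were obtained by the axiom of choice. The next theorem says that the existence of a Borel algebraically closed extension is decided by whether a character of the right value can be Borel.

\begin{thm}\label{test-thm} Let $A$ be a cover and let $\xi\in\mu$. Then (i)--(iii) below are equivalent.
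\begin{description}
\item{(i)} $F_\xi$ has a Borel algebraically closed extension.
\item{(ii)} $F_\xi$ has a Borel extension in which $m_{t[x]}$ has an $\ell$th root for each $x\in X$.
\item{(iii)} There is a Borel character of value $\xi$.
\end{description}
\end{thm}

\noindent{\bf Proof.} Clearly, (i) implies (ii).

Assume (ii), and regard $F_\xi$ as a subfield of the extension $K$. The set of pairs $(x,y)\in X\times K$ with $y^\ell=m_{t[x]}$ is Borel and has finite nonempty sections. By the Lusin--Novikov theorem \cite[18.10]{Kechris}, there is a Borel function $\sigma:X\to K$ with $\sigma(x)^\ell=m_{t[x]}$. Extend $\sigma$ to a homomorphism from $\Lambda$ to the multiplicative group of $K$. Then $\sigma(\lambda)^\ell=m_{t(\lambda)}$ for all $\lambda$. Define
\begin{equation}\label{gamma}
\gamma(a)\de m_a/\sigma(\pi(a))\qquad\mbox{for }a\in A.
\end{equation}
This is a homomorphism, and $\gamma(a)^\ell=m_{\ell a}/m_{t(\pi(a))}=1$. All $\ell$th roots of unity of $K$ are in $\mu$, so $\gamma$ is a character. Its value is $m_z=\xi$. Inversion in $K$ is Borel because its graph is Borel \cite[14.12]{Kechris}. Hence $\gamma$ is Borel, and (iii) holds.

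Assume now that $\gamma$ is as in (iii). Extend the $T$-adic absolute value of $k(T)$ to an algebraic closure of $k(T)$, and let $\Omega$ be the completion. This is a Polish field without isolated points. It is algebraically closed, because the completion of an algebraically closed field with respect to an absolute value is algebraically closed \cite{Kur}.

The zero set in $\Omega^n$ of a nonzero polynomial over $k$ is closed and nowhere dense, and there are only countably many such polynomials. By Mycielski's theorem \cite[19.1]{Kechris}, there is a Cantor set in $\Omega$ whose elements are algebraically independent over $k$. Let $p$ be a Borel injection of $X$ into this set. Substituting $p(x)$ for $v_x$ in the isomorphism of Theorem \ref{iso-thm}(ii), we get an embedding of $F_\xi$ into $\Omega$. It is computed on formal fractions from $\gamma$, $\pi$, $p$ and the field operations of $\Omega$. So it is Borel, and (i) holds.
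\qed

For $\xi=1$ the trivial character passes the test. We now show that in Example 2 no other value does. We prove this under a weaker assumption than Borelness, since that will be needed for quotient presentations.

Let $A$ be the cover of Example 2. For a character $\gamma$, let
\[ c(x,y)\de\gamma(\partial(x,y)),\qquad d_r(f)\de\gamma(u_r(f)).\]
We call $\gamma$ \emph{regular} if $c$ is Baire measurable on each of the Polish spaces $E\times E$, $E\times E_1$ and $E\times E_2$, and $d_r$ is Baire measurable on $E_r$ for $r=1,2$. Borel characters are regular.

\begin{thm}\label{char-thm} Every regular character of the cover in Example 2 has value $1$.
\end{thm}

\noindent{\bf Proof.} Let $\gamma$ be regular. In this proof we write $\mu$ additively, so we have to show $\gamma(z)=0$. We use two facts about Polish spaces. A Baire measurable function with finite range is constant on a comeager subset of some nonempty open set \cite[8.26]{Kechris}. By the Kuratowski--Ulam theorem \cite[8.41]{Kechris}, comeager many sections of a comeager subset of a product are comeager. Balls are open and are taken with respect to $\|\cdot\|$.
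\medskip

\noindent\emph{Step 1. There are $\eta>0$ and a function $\tau$ from $N\de\{h\in E : \|h\|<\eta\}$ to $\mu$ such that}
\begin{equation}\label{local}
c(h,h')=\tau(h)+\tau(h')-\tau(h+h')\qquad\mbox{\emph{whenever} }h,h',h+h'\in N.
\end{equation}

Choose $x_0,y_0\in E$, $\eta>0$ and $\kappa\in\mu$ such that $c=\kappa$ on a comeager subset of the product of the balls of radius $3\eta$ around $x_0$ and $y_0$. Let $U$ and $V$ be the balls of radius $2\eta$ around $x_0$ and $y_0$, respectively.

Fix $h\in N$. Translations are homeomorphisms, so for comeager many $(x,y)\in U\times V$ we have
\[ c(x+h,y)=\kappa=c(x,h+y).\]
That is, the small piece $h$ can be moved from one generic point to the other without changing $c$. For these pairs, (\ref{cocycle}) gives $c(x,h)=c(h,y)$. Choose $y\in V$ for which this equation holds for comeager many $x\in U$. We see that $c(x,h)$ takes one and the same value for comeager many $x\in U$. Let $\tau(h)$ be this value.

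Now let $h,h',h+h'\in N$. If $\|x-x_0\|<\eta$, then both $x$ and $x+h$ are in $U$. So for comeager many such $x$ we have
\[ c(x,h)=\tau(h),\qquad c(x+h,h')=\tau(h'),\qquad c(x,h+h')=\tau(h+h').\]
Take one such $x$. By (\ref{cocycle}) with $y=h'$, we get $\tau(h)+\tau(h')=c(h,h')+\tau(h+h')$. This proves (\ref{local}).
\medskip

\noindent\emph{Step 2. For $r=1,2$ there is $\eta_r$ with $0<\eta_r\le\eta$ such that}
\begin{equation}\label{agree}
\tau(h)=d_r(h)\qquad\mbox{\emph{for all} }h\in E_r\mbox{ \emph{with} }\|h\|<\eta_r.
\end{equation}

Let $\chi\de\tau-d_r$ on $N\cap E_r$. By (\ref{side}) and (\ref{local}), we have $\chi(f+h)=\chi(f)+\chi(h)$ whenever $f,h,f+h\in N\cap E_r$.

The function $(x,f)\mapsto c(x,f)-d_r(f)$ is Baire measurable on the nonempty open subset $U\times(N\cap E_r)$ of $E\times E_r$. So it has a constant value $\kappa_r$ on a comeager subset of some $U'\times O$, where $U'\subseteq U$ is nonempty and open, and $O\subseteq N\cap E_r$ is a ball of $E_r$. Let $f_0$ be the center of $O$ and $2\eta_r$ its radius; we may assume $\eta_r\le\eta$. For comeager many $f\in O$, we have $c(x,f)=d_r(f)+\kappa_r$ for comeager many $x\in U'$. By the definition of $\tau$, then, $\chi(f)=\kappa_r$ for comeager many $f\in O$.

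Let $h\in E_r$ with $\|h\|<\eta_r$. If $f\in E_r$ and $\|f-f_0\|<\eta_r$, then both $f$ and $f+h$ are in $O$. So there is such an $f$ with $\chi(f)=\chi(f+h)=\kappa_r$. Hence $\chi(h)=0$, and (\ref{agree}) is proved.
\medskip

\noindent\emph{Step 3. Counting on a grid.} Choose $n\ge2$ such that $1/n$ is smaller than both $\eta_1$ and $\eta_2$. Divide $I$ into intervals $I_1,\dots,I_n$ of length $1/n$, and let $g_{ij}\in E$ be the characteristic function of $I_i\times I_j$.

Fix $i$, and let $a_i\de\sum_j g_{ij}$. Then $a_i\in E_1$. Let $p_j\de g_{i1}+\dots+g_{ij}$, so that $p_n=a_i$. All the $g_{ij}$ and $p_j$ have norm at most $1/n$, so they are in $N$. In $A$ we have
\[ \Big(\sum_j[g_{ij}],\,a_i,\,0\Big)=\sum_{j=1}^{n-1}\partial(p_j,g_{i,j+1})+u_1(a_i).\]
Apply $\gamma$. By (\ref{local}), the first sum on the right contributes $\sum_j\tau(g_{ij})-\tau(a_i)$. By (\ref{agree}), the last term contributes $d_1(a_i)=\tau(a_i)$. Hence
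\[ \gamma\Big(\sum_j[g_{ij}],\,a_i,\,0\Big)=\sum_j\tau(g_{ij}).\]
Add these equations for $i=1,\dots,n$, and let $\lambda\de\sum_{i,j}[g_{ij}]$. Since $\sum_i a_i=\one$, we get
\[ \gamma(\lambda,\one,0)=\sum_{i,j}\tau(g_{ij}).\]
The same computation with the columns $\sum_i g_{ij}\in E_2$ in place of the rows gives
\[ \gamma(\lambda,0,\one)=\sum_{i,j}\tau(g_{ij}).\]
The difference of the two arguments of $\gamma$ is $z$. Therefore $\gamma(z)=0$.
\qed

Theorems \ref{test-thm} and \ref{char-thm} already answer the question of Montalb\'an and Nies. We state the answer for a wider class of extensions.

Let $F$ be a Borel field. We say that a field $K\supseteq F$ is an \emph{analytic extension} of $F$ if there are an analytic subset $Y$ of a Polish space and a surjection $q:Y\to K$ such that the sets
\[ \{(y,y',y'')\in Y^3 : q(y)q(y')=q(y'')\},\qquad\{(w,y)\in F\times Y : q(y)=w\}\]
are analytic. We do not require $q$ to be injective, and we require nothing of addition. Borel extensions are analytic. So are the extensions given by a Borel presentation modulo a Borel equivalence relation, when the embedding of $F$ is Borel on representatives.

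\begin{thm}\label{main-thm} The Borel fields $F_\xi$ of Example 2 are all isomorphic to the field of rational functions over $k$ in $2^{\aleph_0}$ variables, and (i)--(ii) below hold.
\begin{description}
\item{(i)} $F_1$ has a Borel algebraically closed extension.
\item{(ii)} If $\xi\ne1$, then in each analytic extension of $F_\xi$, some element of $F_\xi$ has no $\ell$th root.
\end{description}
In particular, in every characteristic there is a Borel field with no Borel algebraically closed extension.
\end{thm}

\noindent{\bf Proof.} The first statement is Theorem \ref{iso-thm}(iii). Applying Theorem \ref{test-thm} to the trivial character, we get (i).

To prove (ii), let $K$ be an analytic extension of $F_\xi$, given by $q:Y\to K$, in which all elements of $F_\xi$ have $\ell$th roots. We show $\xi=1$. Fix a Polish topology on $F_\xi$ that gives its Borel structure. An equation between two products, whose factors are of the form $q(y)$ or are elements of $F_\xi$, defines an analytic set. Indeed, it can be expressed by quantifying existentially over representatives of the factors and of the partial products.

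Thus $\{(x,y)\in E\times Y : q(y)^\ell=m_{t[x]}\}$ is an analytic set with nonempty sections. By the Jankov--von Neumann theorem \cite[18.1]{Kechris}, it contains the graph of a function $s:E\to Y$ that is measurable with respect to the $\sigma$-algebra generated by the analytic sets. Let $\sigma\de q\circ s$, and define $\gamma$ by (\ref{gamma}). As in the proof of Theorem \ref{test-thm}, $\gamma$ is a character of value $\xi$. We check that it is regular.

For $\theta\in\mu$, we have $c(x,y)=\theta$ if and only if
\[ m_{\partial(x,y)}\,q(s(x+y))=\theta\,q(s(x))\,q(s(y)).\]
So the set on which $c=\theta$ is the preimage of an analytic set under the map
\[ (x,y)\mapsto\big(m_{\partial(x,y)},\,s(x),\,s(y),\,s(x+y)\big).\]
Continuous preimages of analytic sets are analytic. Hence, on each of $E\times E$, $E\times E_1$ and $E\times E_2$, this map is measurable with respect to the $\sigma$-algebra generated by the analytic sets. In particular, it is Baire measurable on each of them \cite[21.6]{Kechris}. The preimage of an analytic set under a Baire measurable map has the Baire property. This is because analytic sets are obtained from closed sets by the Souslin operation, and this operation preserves the Baire property \cite[25.7, 29.14]{Kechris}. So $c$ is Baire measurable on all three spaces.

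Similarly, $d_r(f)=\theta$ if and only if $m_{u_r(f)}=\theta\,q(s(f))$, so $d_r$ is Baire measurable on $E_r$. We have seen that $\gamma$ is regular, and then $\xi=1$ by Theorem \ref{char-thm}. This proves (ii).

For the last statement, take $\ell=2$ with $k=\Q$ or $k=\F_p$ for odd $p$, and take $\ell=3$ with $k=\F_4$.
\qed

\noindent{\bf Remark 3.}(where the difference is hidden) By Theorem \ref{iso-thm}(i), characters of each value exist, and the restriction of a character to a countable subgroup of $A$ is Borel. So no countable part of $A$ witnesses the failure of the test. Step 3 uses only finitely many elements of $A$, but the size of the grid depends on the character. As in Example 1, an arbitrary character can put the defect into some row or column of every grid. Steps 1 and 2 show that a regular character cannot do so once the grid is fine enough. $\Box$
\bigskip

We close with two consequences. The first one is immediate from Theorem \ref{main-thm}.

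\begin{cor} Having a Borel algebraically closed extension is not invariant under isomorphism of Borel fields. For $\xi\ne1$, the fields $F_\xi$ and $F_1$ of Example 2 are isomorphic, but there is no Borel embedding of $F_\xi$ into $F_1$.
\end{cor}

The same field shows that the Borel version of the existence of real closures fails, too.

\begin{cor} There is a formally real Borel field that has no Borel ordering and no Borel real closed extension.
\end{cor}

\noindent{\bf Proof.} Take $F_{-1}$ from Example 2, with $k=\Q$ and $\ell=2$. It is formally real, being purely transcendental over $\Q$. If it had a Borel ordering, then the sign of $m_a$ would be a Borel character of value $-1$, contrary to Theorem \ref{char-thm}. In a real closed Borel field, the positive elements are the nonzero squares and the negative elements are their negatives. Both sets are analytic, so the ordering is Borel by Souslin's theorem \cite[14.11]{Kechris}. It would induce a Borel ordering on $F_{-1}$.
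\qed

Theorem \ref{test-thm} is a complete test only for the fields that come from covers. We do not know a similar test for arbitrary Borel fields. Nor do we know whether a counterexample can be a Polish topological field.

\appendix
\section{Appendix}

Here we prove Lemma \ref{borel-lem}. The point is that each element of $F_\xi$ has a least finite support in $X$, and only countably many formal fractions have a given finite support.
\bigskip

\noindent{\bf Proof of Lemma \ref{borel-lem}.} The formal sums make up a standard Borel space, on which formal addition and multiplication are Borel. By the description of a basis of $R_\xi$, the formal sum $((c_1,a_1),\dots,(c_n,a_n))$ stands for $0$ if and only if for each $j\le n$ we have
\[ \sum_{e=0}^{\ell-1}\ \ \sum_{i\,:\,a_i=a_j+ez}c_i\,\xi^e=0 .\]
This is a Borel condition. Hence $\Phi$ is a standard Borel space. Cross-multiplying, we see that the relation $\val(\varphi)=\val(\varphi')$ is Borel.

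For $S\subseteq X$, let $\Lambda_S$ be the subgroup of $\Lambda$ generated by $\{[x] : x\in S\}$. For $\varphi\in\Phi$, let $\supp(\varphi)$ be the least set $S$ such that $\pi(a)\in\Lambda_S$ for all $a$ occurring in $\varphi$. This set is finite and depends on $\varphi$ in a Borel way. For finite $S$ let
\[ \Phi_S\de\{\varphi\in\Phi : \supp(\varphi)\subseteq S\},\qquad F^S\de\val(\Phi_S).\]
The set $\Phi_S$ is nonempty, and it is countable because $k$ is countable and $\pi$ has finite kernel. We are going to prove
\begin{equation}\label{meet}
F^S\cap F^{S'}=F^{S\cap S'}.
\end{equation}

Identify $F_\xi$ with $k(B)$ by Theorem \ref{iso-thm}(i),(ii). Then $F^S$ becomes $k(B\cap\Lambda_S)$. Call $\lambda\in\Lambda$ reduced if all its coefficients are in $\{0,\dots,\ell-1\}$. The monomials $v^\lambda$ with reduced $\lambda$ form a basis of $k(\Lambda)$ over $k(\ell\Lambda)$. Those with $\lambda\in\Lambda_S$ form a basis of $k(\Lambda_S)$ over $k(\ell\Lambda_S)$. Since $B$ is a subgroup containing $\ell\Lambda$, the span over $k(\ell\Lambda)$ of those with $\lambda\in B$ is a ring. This ring is algebraic over $k(\ell\Lambda)$, so it is a field, and therefore it is $k(B)$.

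By uniqueness of expansions, an element of $k(B)\cap k(\Lambda_S)$ is a combination of monomials $v^\lambda$ with $\lambda\in B\cap\Lambda_S$, with coefficients in $k(\ell\Lambda_S)$. Hence
\[ k(B\cap\Lambda_S)=k(B)\cap k(\Lambda_S).\]
Also, $k(\Lambda_S)\cap k(\Lambda_{S'})=k(\Lambda_{S\cap S'})$, because the representation of a rational function in lowest terms is unique up to scalars. This proves (\ref{meet}).

By the Lusin--Novikov theorem, there are Borel functions $\nu_n$, for $n\in\omega$, from the space of finite subsets of $X$ to $\Phi$, such that $\Phi_S=\{\nu_n(S) : n\in\omega\}$ for all $S$. By (\ref{meet}), for each $\varphi\in\Phi$ there is a least finite set $S(\varphi)$ with $\val(\varphi)\in F^{S(\varphi)}$, and this set depends only on $\val(\varphi)$. It is the least subset $S$ of $\supp(\varphi)$ such that $\val(\varphi)=\val(\nu_n(S))$ for some $n$. So it is a Borel function of $\varphi$.

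Let $\rho(\varphi)\de\nu_n(S(\varphi))$, where $n$ is least with $\val(\nu_n(S(\varphi)))=\val(\varphi)$. Then $\rho$ is Borel, $\val\circ\rho=\val$, and $\rho(\varphi)$ depends only on $\val(\varphi)$. Therefore $D\de\{\varphi\in\Phi : \rho(\varphi)=\varphi\}$ is a Borel set that contains the range of $\rho$ and contains exactly one formal fraction for each element of $F_\xi$.
\qed

\end{document}
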